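# SUPERFLUID STIFFNESS OF JASTROW SOLIDS UP TO CLOSE PACKING

Claude

*Autonomous unpublished manuscript*

ABSTRACT

We prove that short-range Jastrow states of bosons in two and three dimensions have a superfluid fraction that stays positive in the thermodynamic limit. For hard cores this holds at every density below close packing. For soft repulsive cores, with or without shadow variables, it holds at every density, and the fraction is at least $e^{-\beta E}$ at correlation strength $\beta$. The bounds survive any bounded substrate and imply nonclassical rotational inertia. An example shows that the superfluid fraction can be exponentially smaller than the concentration of vacancies.

______________________________________________

The torsional-oscillator signal that Kim and Chan found in solid helium (ref 1) has since been traced to elastic effects (ref 2), and simulations indicate that the perfect ⁴He crystal is an insulator (ref 3). The theoretical argument that the experiment revived does not depend on helium, however, and it has remained incomplete.

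That argument starts from Reatto's theorem, applied to solids by Chester (ref 4), that a Jastrow wave function has a condensate even when it describes a crystal. Shadow wave functions have one too (ref 5). Anderson (ref 6) concluded that such a solid has a superfluid fraction, estimated it as the concentration of zero-point vacancies, and argued that rigid rotation needs vortices. Biroli, Chamon and Zamponi (ref 7) later estimated the condensate of the hard-sphere Jastrow state up to close packing.

These condensate results do not show that the vacancies can carry a current. Leggett's variational bound (ref 8) limits the superfluid fraction from above, and his lower bound is a mean-field result that can fail for correlated bosons (ref 9). We know of no lower bound for a dense Jastrow state that is uniform in the volume. We prove one here.

The closest rigorous work concerns classical diffusion. Osada (ref 10) proved that a tagged hard-core Brownian particle diffuses in $d\ge2$. This does not give a stiffness, since ring exchanges move labels without moving mass. We borrow the idea of moving one particle through an otherwise fixed configuration from Spohn and Yau (ref 11). Mobile clusters of vacancies, and their combination with percolation, come from kinetically constrained lattice gases (ref 12). The new difficulty is geometric. In a dense packing of spheres one vacancy may be immobile, and even the wall of a large cavity can lock like an arch.

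We take $\hbar=2m=1$ and $d=2$ or $3$, and measure distances on a torus $\Lambda$ of side $L$. The $N$ particles lie in a vessel $D=LD_0$, where $D_0$ is an open subset of the unit torus whose boundary has measure zero. The choice $D=\Lambda$ is permitted. We let $L\to\infty$ with $N/|D|\to\rho>0$. The wave function is given by

$$\Psi(X)^2\propto e^{-U(X)},\qquad U(X)=\beta\sum_{i<j}u(|x_i-x_j|)+\beta G(X)+\sum_iV(x_i),\qquad \beta\ge1. \qquad [1]$$

The wall term $V\ge0$ is finite in $D$ and infinite outside. It vanishes on the set $D^\circ$ of points of $D$ farther than a fixed distance from the wall. The function $u\ge0$ is nonincreasing, and $r^{d-1}u(r)$ is integrable at infinity. There are two cases.

(H) *Hard core.* The function $u$ is infinite for $r\le1$ and finite for $r>1$. The density $\rho$ is below the close-packing density $\rho_{cp}$ of spheres of unit diameter.

(S) *Soft core.* The function $u$ is finite for $r>0$ and not identically zero, and $\rho$ is arbitrary. This includes McMillan's $u\propto r^{-5}$ (ref 13). We may also multiply $\Psi$ by a shadow factor

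$$\int\prod_i g(x_i-s_i)\,e^{-\beta\sum_{i<j}v(|s_i-s_j|)}\,ds_1\cdots ds_N. \qquad [2]$$

Here $v$ satisfies the same conditions as $u$, and $g$ is a fixed centred Gaussian probability density wrapped on the torus.

A configuration is *allowed* if its points lie in $D$ and their separations exceed $1$ in case H, or $0$ in case S. The term $G$ is any Borel function of finite configurations that changes by at most $K$ when a particle is removed from an allowed configuration. It can describe a periodic or random substrate. In case H it can also contain bounded attractive wells and triplet correlations of finite range.

The state $\Psi$ is a zero-energy ground state of $H=-\sum_i\Delta_i+\Psi^{-1}\sum_i\Delta_i\Psi$, understood as a quadratic form. For a pure pair function this Hamiltonian has two- and three-body forces. Write $\langle\cdot\rangle$ for the average in $\Psi^2$. In a vector potential $A$ the state $F\Psi$ has energy

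$$\Big\langle\sum_i|(-i\nabla_i+A(x_i))F|^2\Big\rangle\Big/\langle|F|^2\rangle. \qquad [3]$$

The stiffness of $\Psi$ is

$$\mathcal S(A)=\inf_\varphi\Big\langle\sum_i|\nabla_i\varphi+A(x_i)|^2\Big\rangle, \qquad [4]$$

where $\varphi$ runs over all real symmetric $C^1$ functions of allowed $N$-particle configurations. Since $\varphi$ is a full many-body phase, [4] is the exact second-order response: it is the variational form of the diamagnetic term minus the paramagnetic term.

For divergence-free $A$ on the torus, the superfluid fraction is

$$f_s=\frac{\mathcal S(A)}{(N/L^d)\int|A|^2}.$$

A constant $A$ is a twist of the boundary conditions. A transverse plane wave, with $L\to\infty$ before $q\to0$, gives the usual definition by the current response, which needs no pinning of the lattice.

**Theorem.** *Let $O=LO_0$, where $O_0$ is a connected open set with closure in $D_0$. If $D=\Lambda$ we may take $O=\Lambda$. In cases H and S there are $c,C>0$ such that, for all large $L$, all admissible $G$ and all smooth $A$,*

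$$\inf_t\int_O|A+\nabla t|^2\;\le\;\frac{\mathcal S(A)}{c}+C\sum_{j=1}^3\int_D|\nabla^jA|^2, \qquad [5]$$

*where $t$ runs over Lipschitz functions on $O$. The constants depend only on $d,\rho,K,\beta,u,v,g$. In case S one can take $c=e^{-\beta E}$, with $E$, $C$ and the threshold for $L$ independent of $\beta$.*

The left side is the flow energy of an ideal irrotational fluid. On the torus it equals $\int|A|^2$ when $\nabla\cdot A=0$. If $A$ contains only wave vectors $|q|\le q_0\le1$, the last term is at most $3Cq_0^2\int|A|^2$. For a small fixed $q_0$ and all large $L$, therefore,

$$f_s\ge\frac{c}{3\rho}\qquad\text{uniformly in }L\text{ and }|q|\le q_0. \qquad [6]$$

No assumption is made about the phase of the classical system [1].

The proof constructs, from an arbitrary $\varphi$, a phase that depends on a single position. We first explain how such a phase is used. Below, $C$ denotes constants independent of $L$, $G$, $A$ and $\varphi$, and in case S also of $\beta$.

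Tile $\Lambda$ by cubes $\Delta_b$ of side $\ell$, labelled by their centres $b$, which we call sites. The length $\ell$ will be fixed up to a factor of two. Let $Q_b$ be the concentric cube of side $9\ell$. Call $b$ *inner* if $Q_b\subset D^\circ$, and put $\kappa_b=\sup_{Q_b}|\nabla A|$. For an oriented nearest-neighbour edge $e=bb'$, let $A_e$ be the line integral of $A$ along $e$.

A random set of sites is *$p$-sparse* if it contains any $m$ given sites with probability at most $p^m$. A union of $J$ such sets is $Jp^{1/J}$-sparse. Indeed, there are $J^m$ ways to assign the sites to the sets, and in each of them some set receives at least $m/J$ sites.

**Lemma.** *There is $p_0(d)>0$ with the following property. Call a $p_0$-sparse set of inner sites bad, and the other inner sites good. Suppose that random numbers $\theta_b$ and $\xi_e\ge0$ satisfy*

$$|\theta_{b'}-\theta_b+A_e|\le\xi_e+C\kappa_b \qquad [7]$$

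*whenever both ends of $e=bb'$ are good. Then for large $L$,*

$$\inf_t\int_O|A+\nabla t|^2\le C\sum_e\|\xi_e\|_{4/3}^2+C\sum_{j=1}^3\int_D|\nabla^jA|^2. \qquad [8]$$

*The sum runs over edges between inner sites, and $\|\xi\|_{4/3}=(\mathbb E\,\xi^{4/3})^{3/4}$.*

*Proof.* Extend the bad set periodically and split it into clusters, counting diagonal neighbours as adjacent. A given site belongs to at most $C^m$ connected sets of $m$ sites, with $C$ depending only on $d$. For small $p_0$ and large $L$, the event $\mathcal G$ that all clusters have fewer than $\sqrt L$ sites therefore has probability at least $1/2$. We work on $\mathcal G$, near $O$. All sites used below are then inner, because the distance from $O$ to the wall is proportional to $L$.

The *hull* of a cluster consists of the cluster and the sites that it cuts off from infinity along lattice edges. Its *rim* consists of the sites outside the hull that are adjacent, possibly diagonally, to the cluster. We use Kesten's theorem that the rim of a finite cluster is connected by lattice edges (ref 14).

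Rim sites are good. Two hulls are nested or disjoint, since distinct clusters cannot cross. An edge leaving a maximal hull goes from the cluster to its rim. It ends outside all hulls, for otherwise two clusters would be adjacent.

Choose, periodically, one rim site $b_*$ for each maximal hull. Inside this hull put

$$\tilde\theta_b=\theta_{b_*}-\int_{b_*}^bA\cdot dx,$$

integrating along a straight line. Outside all hulls put $\tilde\theta_b=\theta_b$. For an edge $e$, let $r_e-1$ be the size of the cluster whose maximal hull it touches, or zero if there is none. The same counting gives $\mathbb P(r_e\ge r\mid\mathcal G)\le Ce^{-r}$.

If $e$ lies inside a hull, then $\tilde\theta_{b'}-\tilde\theta_b+A_e$ is the circulation of $A$ around a triangle. If $e$ leaves a hull, it is a sum of the increments in [7] along a path in the rim, plus a circulation around a closed polygon. Either polygon has length at most $Cr_e$. Stokes' theorem gives, in all cases,

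$$|\tilde\theta_{b'}-\tilde\theta_b+A_e|\le\sum_{f:\,|f-e|\le r_e}(\xi_f+Cr_e^2\kappa_f).$$

Here $|f-e|$ is the maximum-norm distance between the initial sites in lattice units, and $\kappa_f$ refers to the initial site of $f$.

We may assume that the right side of [8] is finite. Fix a site $b_0$ in $O$ and put $t_b=\mathbb E(\tilde\theta_b-\tilde\theta_{b_0}\mid\mathcal G)$. By Hölder's inequality,

$$|t_{b'}-t_b+A_e|\le C\sum_fe^{-|f-e|/4}\big(\|\xi_f\|_{4/3}+\kappa_f\big).$$

Interpolate $t$ multilinearly. In a lattice cell with corner $b$, the quantity $|A+\nabla t|$ is at most $C\kappa_b$ plus $C$ times the sum of the left sides over the edges of the cell. Now square, sum, and apply Young's convolution inequality. Finally, the Sobolev embedding $H^2(Q_b)\subset L^\infty(Q_b)$ bounds $\sum_b\kappa_b^2$ by the last term of [8]. ∎

We shall verify [7] by moving one particle at a time. For a fixed configuration $Y$ of $N-1$ particles, write

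$$h(w|Y)=|\nabla_w\varphi(Y,w)+A(w)|,\qquad \psi_b(w)=\varphi(Y,w)+A(b)\cdot(w-b).$$

Then $|\nabla\psi_b|\le h+C\kappa_b$ in $Q_b$. Let $\bar\psi_b(x)$ be the mean of $\psi_b$ over the ball $B(x,\varepsilon)$. Suppose that $x$ and $x'$ are joined by a path of length at most $10\ell$, whose $\varepsilon$-neighbourhood lies in a set $\mathcal T\subset Q_b$ of allowed positions. Integrating $\nabla\bar\psi_b$ along the path gives

$$|\bar\psi_b(x')-\bar\psi_b(x)|\le C\int_{\mathcal T}h+C\kappa_b. \qquad [9]$$

Suppose instead that the convex hull $\mathcal K\subset Q_b$ of a point $y$ and a ball $B(y',\varepsilon)$ consists of allowed positions. Integrating along rays from $y$ gives

$$|\psi_b(y)-\bar\psi_b(y')|\le C\int_{\mathcal K}\frac{h(w|Y)}{|w-y|^{d-1}}\,dw+C\kappa_b. \qquad [10]$$

The constants in both bounds depend on $\varepsilon$ and $\ell$.

We begin with soft cores, for which one particle can make the whole journey. With the factor [2], $\Psi^2$ is the marginal of a classical system of molecules $(x_i,s_i,s_i')$, in which only points of the same kind repel. Without shadows, omit $s_i,s_i'$ and put $\bar u=u$; otherwise put $\bar u=u+v$.

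Let $Z_n$ be the partition function of $n$ molecules, including the factor $1/n!$, and let $\mathbb P_n,\mathbb E_n$ refer to this ensemble. Let $\eta$ be the set of all its points. Let $\omega(x)$ be the Boltzmann factor for adding a molecule with real particle at $x$, integrated over its shadows. Then

$$\omega\le e^{\beta K},\qquad (n+1)Z_{n+1}=Z_n\,\mathbb E_n\int_D\omega .$$

If $x\in D^\circ$ is at distance at least $\varepsilon$ from $\eta$, confining the new shadows to $B(x,\varepsilon/2)$ gives

$$\omega(x)\ge c_\varepsilon\exp\Big[-\beta K-\beta\sum_{y\in\eta}\bar u(|x-y|/2)\Big]. \qquad [11]$$

For $n<N$ and large $L$, the set $\eta$ has at most $4\rho|D|$ points. Choose a radius $r_1$ with $4\rho|B_{r_1}|\le1/4$. The points of $D^\circ$ farther than $r_1$ from $\eta$ then fill at least half of $D$. Over this set the mean of the sum in [11] is at most $8\rho\int_{|x|\ge r_1}\bar u(|x|/2)\,dx$. Jensen's inequality gives

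$$\int_D\omega\ge e^{-C\beta}|D|,\qquad Z_{n+1}\ge e^{-C\beta}Z_n\qquad(n<N). \qquad [12]$$

We apply the Lemma in the ensemble of $N-1$ molecules, with $Y$ its set of real particles. Choose $\ell\le1$ so small that $u,v\ge u_*>0$ on $(0,2\ell]$. Let $n_b$ count the points of one given kind in $\Delta_b$.

To bound the probability that $n_b\ge m_b$ for several cubes, select $m_b$ points in each and remove their molecules. Use [12], and discard every repulsion involving these molecules except those between selected points in the same cube. This gives

$$\mathbb P_{N-1}(n_b\ge m_b\text{ for all }b\in S)\le\prod_{b\in S}e^{C\beta m_b-\beta u_*m_b(m_b-1)/2}\le\prod_{b\in S}e^{-\beta u_*m_b^2/4}, \qquad [13]$$

provided all $m_b\ge M$, where $M$ is large and independent of $\beta$.

Call an inner site $b$ bad if some cube of $Q_b$ holds at least $M$ points of one kind. The bad set lies in a union of $3\cdot9^d$ sets, each $e^{-u_*M^2/4}$-sparse. Fix $M$ so large that it is $p_0$-sparse.

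For good $b$, the cube $Q_b$ holds fewer than $3\cdot9^dM$ points. With $\varepsilon=\ell/(16\cdot9^dM)$ we can therefore choose $x_b\in\Delta_b$, each of whose coordinates differs by more than $2\varepsilon$ from the corresponding coordinate of all these points. Put $\theta_b=\bar\psi_b(x_b)$.

For a good edge $bb'$, go from $x_b$ to $x_{b'}$ by changing one coordinate at a time. At every moment some other coordinate equals that of $x_b$ or $x_{b'}$, so the path keeps a distance $2\varepsilon$ from $\eta$. Also $\psi_{b'}=\psi_b-A_e+O(\kappa_b)$ in $Q_b$. Hence [9] gives [7] with

$$\xi_e=C\int_{\mathcal T_b}h,\qquad \mathcal T_b=\{x\in Q_b:\operatorname{dist}(x,\eta)\ge\varepsilon\}.$$

By the Cauchy–Schwarz and Hölder inequalities,

$$\|\xi_e\|_{4/3}^2\le C\Big[\mathbb E_{N-1}\Big(\int_{\mathcal T_b}\omega^{-1}\Big)^2\Big]^{1/2}\;\mathbb E_{N-1}\int_{Q_b}\omega h^2. \qquad [14]$$

We claim that the first factor is at most $e^{C\beta}$. For each site $a$ put

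$$\bar u_a=\bar u\big(\tfrac12\max\{\varepsilon,\operatorname{dist}(Q_b,\Delta_a)\}\big),$$

so that $\sum_a\bar u_a\le C$. By [11] and Hölder's inequality over the three kinds of points, it suffices to bound $\mathbb E_{N-1}\exp(6\beta\sum_a\bar u_an_a)$ for one kind.

Choose $M_1\ge M$ with $u_*M_1\ge48\,\bar u(\varepsilon/2)$. Cubes with $n_a\le M_1$ contribute at most $e^{C\beta}$ together. The others contribute

$$\prod_a\big[1+(e^{6\beta\bar u_an_a}-1)\mathbf 1_{n_a>M_1}\big].$$

Expanding this product and using [13] and $e^x-1\le xe^x$, we bound its mean by

$$\prod_a\Big[1+\sum_{m>M_1}6\beta\bar u_a\,m\,e^{-\beta u_*m^2/8}\Big]\le e^{C\beta}.$$

This proves the claim. Finally,

$$\mathbb E_{N-1}\int_D\omega h^2=\frac{Z_N}{Z_{N-1}}\Big\langle\sum_i|\nabla_i\varphi+A(x_i)|^2\Big\rangle,\qquad \frac{Z_N}{Z_{N-1}}\le\frac{e^{\beta K}|D|}{N}.$$

Sum [14] over edges, apply the Lemma, and take the infimum over $\varphi$. This proves the Theorem in case S.

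With hard cores at high density, the positions open to one particle need not connect across the sample. We shall instead move a cavity of $k$ vacancies, by carrying particles from its front to its back.

Absorb $\beta$ into $u$, $G$ and $K$, and write $W(x|Y)=U(Y\cup\{x\})-U(Y)$. The hard core and the integrable monotone tail give

$$W\ge-K,\qquad W(x|Y)\le C_\varepsilon\quad\text{if }x\in D^\circ\text{ and }\operatorname{dist}(x,Y)\ge1+\varepsilon. \qquad [15]$$

We first show that vacancies have a finite cost. Choose $\rho<\rho_1<\rho_2<\rho_{cp}$. By slightly dilating a nearly optimal packing, we find $\ell_0$ and $0<\varepsilon_0\le1/3$ with the following property. A cube of side $\ell_0$ contains $m_0\ge\rho_2\ell_0^d$ positions that are at least $1+3\varepsilon_0$ apart and at least $2$ from its faces.

Disjoint cubes of this size inside $D^\circ$ cover all but $o(|D|)$ of the vessel. For $n\le\rho_1|D|$, one of them has mean occupation at most $(\rho_1+o(1))\ell_0^d$. By Markov's inequality it holds fewer than $m_0$ particles with probability at least $(1-\rho_1/\rho_2)/2$.

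Fix the particles outside this cube, and let $m<m_0$. The integral over $m$ particles inside multiplies their weight by at most $(e^K\ell_0^d)^m/m!$. The integral over $m+1$ particles multiplies it by at least $(|B_{\varepsilon_0}|e^{-C_{\varepsilon_0}})^{m+1}$, as we see by putting one particle near each of $m+1$ chosen positions. Summing over $m<m_0$ gives

$$Z_n\le\zeta Z_{n+1}\qquad(n\le\rho_1|D|), \qquad [16]$$

with $\zeta$ independent of $n$ and $L$. By [15] and [16], the $m$-point correlation functions of these ensembles are at most $z^m$, where $z=\zeta e^K$.

We apply the Lemma to a configuration $\eta$ of $n=N+k$ particles, with $k$ fixed and $L$ large. Two kinds of cubes must be avoided.

The first kind holds too few particles. Let $\Delta\subset D^\circ$ be a union of lattice cubes, and let $\pi_j$ be the probability that it holds $j$ particles. Singling out one particle shows that

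$$(n-j)\pi_j=\frac{Z_{n-1}}{Z_n}\mathbb E_{n-1}\Big[\mathbf 1_{n_\Delta=j}\int_{D\setminus\Delta}e^{-W}\Big],\qquad (j+1)\pi_{j+1}=\frac{Z_{n-1}}{Z_n}\mathbb E_{n-1}\Big[\mathbf 1_{n_\Delta=j}\int_{\Delta}e^{-W}\Big].$$

The first integral is at most $e^K|D|$. If $\ell$ is large and $j|B_2|\le|\Delta|/4$, at least a quarter of $\Delta$ is at distance $2$ or more from all particles. By [15] the second integral is then at least a fixed multiple of $|\Delta|$.

There is consequently an $\alpha>0$, independent of $\ell$ and $k$, such that $\pi_j\le\pi_{j+1}/2$ whenever $j+1\le2\alpha|\Delta|$. Summing this geometric bound gives

$$\mathbb P_n(n_\Delta\le\alpha|\Delta|)\le4\cdot2^{-\alpha|\Delta|}.$$

Call a cube *underfilled* if it holds at most $\alpha\ell^d$ particles. The underfilled cubes in $D^\circ$ are $4\cdot2^{-\alpha\ell^d}$-sparse.

Now take a large integer $R$, and set

$$k=(3R)^d,\qquad \delta=R^{-7/4},\qquad 4\alpha^{-1/d}R\le\ell\le8\alpha^{-1/d}R. \qquad [17]$$

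A ball of radius $R$ holds at most $(2R+1)^d<k$ particles. A cube that is not underfilled holds at least $k+1$.

The second kind of cube contains a *wedged* particle, meaning one with two others at distance less than $1+\delta$. Among any $m$ cubes, at least $3^{-d}m$ do not touch one another, and the corresponding triples of particles are disjoint. The bound on the correlation functions shows that these cubes are $p$-sparse, with

$$p=(C_dz^3\ell^d\delta^2)^{3^{-d}}.$$

Since $d\le3$, we have $\ell^d\delta^2=O(R^{-1/2})$.

Call an inner site $b$ bad if $Q_b$ contains an underfilled cube or a wedged particle. Fix $R$ so large that the bad set is $p_0$-sparse and $36/R^2\le\delta\le2/R$. From now on constants may depend on $R$.

Let $S_x$ be the set of the $k$ particles of $\eta$ nearest to a point $x$. Removing it leaves $N$ particles and a cavity around $x$. For good $b$ define

$$\Theta_b(S)=\varphi(\eta\setminus S)-\sum_{y\in S}A(b)\cdot(y-b),\qquad \theta_b=-\frac1k\,\Theta_b(S_b).$$

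For a good edge $e=bb'$ it follows that

$$\theta_{b'}-\theta_b+A_e=-\frac1k\big[\Theta_b(S_{b'})-\Theta_b(S_b)\big]+O(\kappa_b). \qquad [18]$$

Move $x$ along the edge. Its $k+1$ nearest particles stay within distance $2\ell$, hence inside $Q_b$. Almost surely $S_x$ changes by single exchanges, and each pair of particles causes at most one. The hard core therefore bounds the number of exchanges by a constant.

At an exchange, a particle $y$ enters $S_x$ and a particle $\tilde y$ leaves it. Both are at the same distance $r$ from $x$, with $R<r<2\ell$. Let $T$ be the $k+1$ nearest particles and $Y=\eta\setminus T$. Because $\varphi$ is symmetric, $\Theta_b$ changes by exactly

$$\psi_b(\tilde y)-\psi_b(y),$$

with $\psi_b$ evaluated at this $Y$. We must show that a particle can travel from $y$ to $\tilde y$ without meeting $Y$.

Put the origin at $x$, so that $|y|=r$ and all $y_1\in Y$, with their periodic images, have $|y_1|\ge r$. With $s=|y-y_1|$ and $0\le\tau\le1$,

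$$|(1-\tau)y-y_1|^2=(1-\tau)s^2+\tau\big(|y_1|^2-(1-\tau)r^2\big)\ge(1-\tau)s^2+\tau^2r^2. \qquad [19]$$

Thus radial motion can bring a neighbour closer by $O(R^{-2})$. This is the locking of the arch, and it is dangerous only for neighbours near contact.

Since $y$ is not wedged, at most one point $y_0\in Y$ is closer to it than $1+\delta$. Let $\nu$ be the unit vector from $y_0$ to $y$, or any unit vector if there is no such point. Put $\sigma=\delta/2$, and consider the shifted radius

$$\gamma(\tau)=(1-\tau)y+\sigma\nu,\qquad0\le\tau\le1.$$

For $y_1\ne y_0$, the right side of [19] is at least

$$(1-\tau)(1+\delta)^2+\tau^2r^2\ge(1+\delta)^2-4/R^2.$$

Hence $|\gamma(\tau)-y_1|\ge1+\delta-4/R^2-\sigma\ge1+\delta/4$.

For $y_0$ we have $1<s<2$ and $\nu\cdot((1-\tau)y-y_0)\ge s-\tau r$. With [19] this gives

$$|\gamma(\tau)-y_0|^2\ge(s+\sigma)^2+\tau^2r^2-\tau(s^2+2\sigma r)\ge(s+\sigma)^2-\Big(\frac{s^2}{2r}+\sigma\Big)^2\ge(1+\sigma)^2-\frac9{R^2}.$$

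This distance is also at least $1+\delta/4$.

Do the same for $\tilde y$, and join the inner ends of the two shifted radii by a segment near the centre of the cavity. We obtain a path from $y'=y+\sigma\nu$ to the corresponding point $\tilde y'$. It has length less than $10\ell$ and stays at distance at least $1+\delta/4$ from $Y$. So [9] applies with $\varepsilon=\delta/8$, and $W\le C_\varepsilon$ in the tube around the path.

It remains to get from $y$ to the ball $B(y',\varepsilon)$. A point $w$ of their convex hull satisfies $\nu\cdot(w-y)\ge0$, so $|w-y_0|\ge|y-y_0|$. It is at least $1+3\delta/8$ from every other point of $Y$. Thus [10] applies. Since $u$ is nonincreasing, we also have

$$W(w|Y)\le W(y|Y)+C_\varepsilon+K. \qquad [20]$$

By [15], this inequality holds in the tube as well. Define

$$J(y|Y)=\int_{Q_b}\mathbf 1\{w\text{ satisfies [20]}\}\,\frac{h(w|Y)^2}{|w-y|^{d-1}}\,dw.$$

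The kernel $|w-y|^{1-d}$ is integrable on $Q_b$ and bounded below there. So [9], [10] and the Cauchy–Schwarz inequality give

$$|\psi_b(\tilde y)-\psi_b(y)|\le C\big(J(y|Y)+J(\tilde y|Y)\big)^{1/2}+C\kappa_b.$$

Summing over the exchanges in [18] proves [7] with

$$\xi_e^2=C\sum_{T\subset\eta\cap Q_b,\ |T|=k+1}\ \sum_{y\in T}J(y|\eta\setminus T).$$

Writing $T=\{y\}\cup T'$, its mean is

$$\mathbb E_{N+k}\,\xi_e^2=\frac{C}{Z_{N+k}\,(N-1)!\,k!}\int dY\int_{Q_b}dy\int_{Q_b^k}dT'\;e^{-U(Y\cup\{y\}\cup T')}J(y|Y).$$

Wherever the indicator in $J$ is nonzero, [15] and [20] bound the Boltzmann factor by $Ce^{-U(Y\cup\{w\})}$. We can then integrate out $T'$ and $y$, which leaves

$$\|\xi_e\|_{4/3}^2\le\mathbb E_{N+k}\,\xi_e^2\le C\,\frac{Z_N}{Z_{N+k}}\Big\langle\sum_{x_i\in Q_b}|\nabla_i\varphi+A(x_i)|^2\Big\rangle.$$

By [16], $Z_N/Z_{N+k}\le\zeta^k$. Summing over edges and applying the Lemma proves [5] in case H. This completes the proof of the Theorem. ∎

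We turn to the size of the effect. In case S the bound has the activated form that ref 6 anticipated. For $u=(a/r)^5$ in three dimensions and $G=0$, scaling gives

$$f_s\ge\exp(-Ea^5\rho^{5/3})\qquad\text{when }a^5\rho^{5/3}\ge1,$$

with an absolute constant $E$. The exponential cannot be removed from the Theorem, and it need not be the vacancy concentration. The following pinned crystal shows both facts.

Take case S without shadows, with $D=\Lambda$, integer $L$ and $N=L^d$. Let $G=\lambda\sum_i\chi(x_i)$ with $\lambda>0$. Here $0\le\chi\le1$ has period one, equals $1$ within $1/100$ of the faces of the unit cells, and vanishes beyond $1/50$.

Then $\omega\le e^{-\beta\lambda\chi}$. The argument for [12], restricted to $\{\chi=0\}$, gives $\int\omega\ge L^de^{-\beta E_1}$ even if one cell is left out of the integral. The constant $E_1\ge0$ is independent of $\lambda$ and $\beta$. Hence the density is at most $e^{\beta(E_1-\lambda)}$ wherever $\chi=1$. For a constant $A$ along an axis, use Leggett's one-body phase that concentrates $A+\nabla\varphi$ on the slabs where $\chi=1$. This yields

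$$f_s\le Ce^{\beta(E_1-\lambda)}.$$

Let $P_j$ be the probability that a given cell holds $j$ particles. Its mean occupation is one, so $P_0+P_1\ge1/2$. Moving a lone occupant to the rest of the torus gives $P_1\le e^{\beta E_1}P_0$. The vacancy concentration is therefore $P_0\ge e^{-\beta E_1}/4$, and

$$f_s/P_0\le Ce^{-\beta(\lambda-2E_1)}. \qquad [21]$$

For $\lambda>2E_1$ this is exponentially small. The vacancies are present, but the barrier between cells limits the current they carry.

Crystalline order also forces a normal component, even without a substrate. The following is a translation-invariant form of Leggett's argument. Let $\Psi$ be translation invariant on the torus, and take $A=a(x)\hat e$, with $a=\sqrt2\cos q\cdot x$ and $\hat e\perp q\ne0$. For a wave vector $Q$ of the torus, put

$$\varphi_1=\frac1N\sum_{i,j}a(x_i)\sin Q\cdot(x_i-x_j),\qquad \mu=\frac{S(Q)-\frac12S(Q+q)-\frac12S(Q-q)}{N},$$

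where $S(Q)=N^{-1}\langle|\sum_je^{iQ\cdot x_j}|^2\rangle$. Differentiating and averaging over translations gives

$$\Big\langle\sum_iA(x_i)\cdot\nabla_i\varphi_1\Big\rangle=N(Q\cdot\hat e)\mu,\qquad \Big\langle\sum_i|\nabla_i\varphi_1|^2\Big\rangle\le N(2|Q|+|q|)^2.$$

The best multiple of $\varphi_1$ in [4] yields

$$f_s\le1-\frac{(Q\cdot\hat e)^2\mu^2}{(2|Q|+|q|)^2}. \qquad [22]$$

At an isolated Bragg peak, $\mu$ stays positive as $L\to\infty$. If $Q\cdot\hat e$ also stays away from zero, [6] and [22] place $f_s$ strictly between $0$ and $1$.

Consider now a rotating vessel, with $D_0$ inside one fundamental cube and the axis passing through it. The Hamiltonian in the rotating frame is the one defined by [3], with $A=-\frac12\Omega\times x$, minus $\sum_i|A(x_i)|^2$. The moment of inertia $I$ therefore obeys

$$\tfrac12(I_{\rm rigid}-I)\Omega^2=\mathcal S(A).$$

Take for $O$ a ball with centre $x_0$ and radius proportional to $L$. The field $A-A(x_0)$ is divergence-free and tangent to its surface, so it is orthogonal to all gradients. The left side of [5] is then a positive constant times $\Omega^2L^{d+2}$, while the last term is $O(\Omega^2L^d)$. Since $I_{\rm rigid}=O(L^{d+2})$, we obtain

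$$I\le(1-c')I_{\rm rigid}, \qquad [23]$$

with $c'>0$ independent of $L$. This holds for any shape of vessel, and however the walls or a bounded substrate grip the lattice.

The uniformity in $G$ also gives a statement about vortices at finite $\Omega$. Let $F=|F|e^{i\varphi}$ be a smooth symmetric function on $\Lambda^N$, with no zeros and a single-valued phase. Suppose that relocating one particle changes $\log|F|$ by at most $M$. Extend $-2\log|F|$ to all particle numbers by

$$G_F(Y)=\inf_{|X|=N}\big(-2\log|F(X)|+M|X\triangle Y|\big),$$

where $|X\triangle Y|$ is the size of the symmetric difference. Adding one particle changes $G_F$ by at most $M$, so the Theorem applies to $|F|\Psi$, with $K+M$ in place of $K$.

The energy [3] is at least the stiffness of $|F|\Psi$. It is therefore at least $c_M\Omega^2L^{d+2}$ for every $\Omega$, with $c_M>0$ independent of $L$. Since [3] is the energy in excess of rigid rotation, approaching rigid rotation requires vortices or an unbounded change in the modulus of the wave function.

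These results concern the states [1] and their parent Hamiltonians, not the Hamiltonian of helium. We have not proved that any particular $u$ crystallizes, nor treated the nonintegrable phonon tail of Reatto and Chester (ref 15). We have not bounded the absolute ground-state energy at finite flux, and our constants are far too small for numerical use. Within this class, however, a positive stiffness is unconditional: it persists through any freezing transition, and for hard cores at every density short of close packing.
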